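\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cst}{\operatorname{cost}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{A Dead Heat for the Maximum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how many maximum cuts the random graph $G(n,p)$ has when $p$ is
constant. All maximum cuts are known to be close to one another with high
probability. Yet the probability of an actual tie was only known to be
$\Omega(n^{-1/2})$, and Hoshen, Samotij, and Zhukovskii left open whether it is
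bounded away from zero.

We show that it is. In fact, for \emph{every} integer $m\ge1$, the probability
of having exactly $m$ maximum cuts stays bounded away from zero. A positive
fraction of all graphs therefore has a unique maximum cut, and a positive
fraction does not. The proof follows nearly optimal cuts through all scales and
shows that some vertices can change sides at a bounded loss, although a typical
vertex would lose on the order of $\sqrt n$ edges.
\end{abstract}

\section{Introduction}
A cut of a graph is a partition of its vertices into two parts, and its size is
the number of edges between the parts. Maximum cuts of random graphs appear in
average-case complexity, in the theory of spin glasses~\cite{DMS}, and in the
proofs of Tur\'an's theorem for random graphs~\cite{BPS,DK}. Their structure is
hard to study because they are selected from exponentially many competitors.
Perhaps the most basic structural question is whether the maximum is unique.

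Brightwell, Panagiotou, and Steger~\cite{BPS} proved that it is nearly unique:
any two maximum cuts of a random graph of density $p$ typically differ in
$O(\sqrt{n/p})$ vertices. Hoshen, Samotij, and Zhukovskii~\cite{HSZ}, using
notions introduced by DeMarco and Kahn~\cite{DK}, showed that all maximum cuts
typically agree outside a single set of that size. They also showed that the
\emph{expected} size of this set is $\Omega(\sqrt{n/p})$. For constant $p$ this
gives a tie with probability $\Omega(n^{-1/2})$, which is the best lower bound
known to us. They pointed out that it is not even known whether the probability
of a unique maximum cut is bounded away from one.

We settle this question for every constant $p$, and hence for the uniformly
random graph. In words, we prove the following.
\begin{center}
\fbox{\parbox{0.86\textwidth}{
Fix $0<p<1$ and \emph{any} positive integer $m$. The probability that $G(n,p)$
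has exactly $m$ maximum cuts is bounded below by a positive constant as
$n\to\infty$. In particular, the probability that the maximum cut is unique is
bounded away from both $0$ and $1$.}}
\end{center}

The authors of~\cite{HSZ} expected the maximum cuts to disagree on
$\Omega(\sqrt{n/p})$ vertices with high probability. The case $m=1$ shows that
this fails for constant $p$. The ties that we exhibit are small: they are
produced by single vertices with equally many neighbors in the two parts.

Such vertices are predicted by physics. For the Sherrington--Kirkpatrick spin
glass, a heuristic stability argument of Anderson and of Palmer and
Pond~\cite{PP} limits the number of spins with a small local field. The
hypothesis of \emph{marginal stability} says that this limit is attained;
see~\cite{MW}. In our setting it predicts about $s^2$ vertices whose move loses
at most $s$ edges. One step of our proof is a rigorous form of the Palmer--Pond
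argument. Another localizes the edge-addition arguments of~\cite{BPS,HSZ}, and
correlation inequalities were applied to maximum cuts in~\cite{BPS,DK}. The main
new work is the bound in the opposite direction. We show that a graph without
such vertices can be modified, in very many ways and almost reversibly, into a
graph that has one. Graphs of the first kind must therefore be rare.

\section{Preliminaries}\label{sec:prelim}
Fix $p\in(0,1)$. We write $\Pb$ and $\E$ for the law of $G(n,p)$ on $V=[n]$ and
its expectation, and $A$ for the adjacency matrix. The letters $c,C$ denote
positive constants that depend only on $p$ and may change from line to line. We
always assume that $n$ is large. Logarithms are natural, a \emph{dyadic} number
is a power of two, and $a^\pm=\max\{\pm a,0\}$. For $S\subseteq V$, let
$\partial S$ be the set of pairs with exactly one end in $S$. For a function $f$
of vertices or of pairs, $f(S)$ is its sum over the vertices or pairs inside
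$S$, and $f(\partial S)$ is its sum over $\partial S$.

A vector $\sigma\in\{\pm1\}^V$ describes a cut of size $\cut_G(\sigma)$. The
vectors $\sigma$ and $-\sigma$ describe the same cut. Given $\sigma$, a pair
$e=uv$ is \emph{good} if it is an edge with $\sigma_u\ne\sigma_v$ or a non-edge
with $\sigma_u=\sigma_v$. Otherwise it is \emph{bad}. For fixed $\sigma$, the
indicators $x_e$ of being good are independent, with means $p_e\in\{p,1-p\}$.
Put
$$
\xi_e=x_e-p_e=-\sigma_u\sigma_v(A_e-p),\qquad
K_e=-\sigma_u\sigma_vA_e=\xi_e-p\sigma_u\sigma_v .
$$
Let $\sigma^S$ be $\sigma$ with the signs in $S$ reversed. The \emph{cost} of
$S$ and the \emph{margin} of a vertex $v$ are
$$
\cst(S)=\cut_G(\sigma)-\cut_G(\sigma^S)=K(\partial S),\qquad d_v=\cst(\{v\}).
$$
Turning a bad pair $e$ good raises $\cst(S)$ by one if $e\in\partial S$, and
leaves it unchanged otherwise. Since $\cst(S)=d(S)-2K(S)$, we have
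\begin{gather}
\cst(S)=d(S)-2\xi(S)+p\,\sigma(S)^2-p|S|, \label{eq:cost}\\
\big|\cst(S)-\cst(S\setminus\{v\})-d_v\big|\le 2|S|\qquad(v\in S).
\label{eq:remove}
\end{gather}

We modify graphs using the rates $\alpha_e=x_e(1-p_e)$ and
$\beta_e=(1-x_e)p_e$. If $G'$ is obtained from $G$ by turning the bad pair $e$
good, then
\begin{equation}\label{eq:balance}
\Pb(G)\,\beta_e(G)=\Pb(G')\,\alpha_e(G').
\end{equation}
Moreover, $\alpha_e-\beta_e=\xi_e$ and $\alpha_e+\beta_e\ge\min\{p,1-p\}$, so
\begin{equation}\label{eq:ab}
\alpha(\partial S)-\beta(\partial S)
 =\cst(S)+p\,\sigma(S)\big(\sigma(V)-\sigma(S)\big),\qquad
\alpha(\partial S)+\beta(\partial S)\ge c|\partial S| .
\end{equation}

We use two standard results. The first is Harris's inequality~\cite{Harris}:
under a product measure, an increasing and a decreasing function have
non-positive covariance. The second is the usual tail bound for the norm of a
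symmetric random matrix~\cite[Corollary~4.4.8]{Ver}.
\begin{lem}\label{lem:norm}
With probability at least $1-e^{-8n}$ we have
$\|A-p\one\one^\top\|\le C\sqrt n$.
\end{lem}
We call a graph with this property \emph{quasirandom}. Let $\gamma=p(1-p)$, so
that $\alpha_e-\gamma=(1-p_e)\xi_e$ and $\beta_e-\gamma=-p_e\xi_e$. Splitting
rows and columns according to $\sigma$ shows that in a quasirandom graph, for
all $\sigma$ and $S$,
\begin{equation}\label{eq:blocks}
\big\|(\alpha_{uw}-\gamma)_{u\in S,\,w\notin S}\big\|\le C\sqrt n,\qquad
\big\|(\beta_{uw}-\gamma)_{u\in S,\,w\notin S}\big\|\le C\sqrt n .
\end{equation}

We can now state our main result.

\begin{thm}[Number of maximum cuts]\label{thm:main}
Fix $p\in(0,1)$ and let $M_n$ be the number of maximum cuts of $G(n,p)$. For
every integer $m\ge1$,
$$\liminf_{n\to\infty}\ \Pb(M_n=m)>0 .$$
Moreover, $M_n$ is bounded in probability. So is, for each fixed $k$, the
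difference between the sizes of the largest and the $k$-th largest cut, counted
with multiplicity.
\end{thm}

\section{Main Lemmas}
It is convenient to replace the maximum cut by a random, nearly maximum cut.

\begin{defn}[States]
A \emph{state} is a pair $(G,\sigma)$. In a given state, the \emph{weight} of a
set $S$ is $e^{-\cst(S)}$, and $Z=\sum_{S\subseteq V}e^{-\cst(S)}$. We give
states the probability distribution
$$
\nu(G,\sigma)=\Pb(G)\,\frac{e^{\cut_G(\sigma)}}{\sum_\tau e^{\cut_G(\tau)}}
 =\frac{\Pb(G)}{Z(G,\sigma)} .
$$
\end{defn}
Under $\nu$ the graph still has law $\Pb$. Every cost is at least $-\log Z$, so
\eqref{eq:remove} gives
\begin{equation}\label{eq:member}
d_v\le \cst(S)+\log Z+2|S|\qquad(v\in S).
\end{equation}
A set and its complement have the same cost. Hence $Z\ge2$, and the sets with
$|S|\le n/2$ carry at least half of $Z$.

\begin{defn}[Soft vertices]
Let $U_s=\{v: d_v\le s\}$ and $N_s=|U_s|$. We say that $\sigma$ is
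\emph{balanced} if $|\sigma(V)|\le C_0\sqrt n$. A state is \emph{typical} if $G$
is quasirandom, $\sigma$ is balanced, and $N_{C_0\sqrt n}\ge n/2$.
\end{defn}

\begin{lem}\label{lem:typical}
For a suitable constant $C_0$, a state is typical with $\nu$-probability
$1-o(1)$.
\end{lem}
\begin{proof}
Since $\nu(G,\sigma)=e^{d_v}\nu(G,\sigma^{\{v\}})$, some margin is below
$-\sqrt n$ with probability at most $ne^{-\sqrt n}$. Suppose that none is, and
that $G$ is quasirandom. The numbers
$\eta_v=\xi(\partial\{v\})=d_v+p(\sigma_v\sigma(V)-1)$ then satisfy
$\sum_v\eta_v^2\le Cn^2$. On the larger side of the cut we have
$\eta_v\ge p|\sigma(V)|-\sqrt n-1$, which forces $|\sigma(V)|\le C\sqrt n$. At
least half of the vertices have $|\eta_v|\le C\sqrt n$, and these have
$d_v\le C\sqrt n$.
\end{proof}

The next lemma says that there are not too many soft vertices. For dyadic $s$,
let $\cH(s)$ be the event
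$$
\log Z\le s\quad\text{and}\quad N_y\le y^2\log^{80}y\ \text{ for every dyadic }
y\ge s .
$$

\begin{lem}[Few soft vertices]\label{lem:upper}
For every $\eps>0$ there is a dyadic $s_0$ such that $\nu(\cH(s_0))\ge1-\eps$
for all large $n$.
\end{lem}

The heart of the paper is that soft vertices nevertheless exist.

\begin{thm}[No gap]\label{thm:nogap}
For every $k\ge1$ and $\eps>0$ there is an integer $L$ such that, for all large
$n$,
$$\nu\big(\log Z\le L\ \text{ and }\ N_L\ge k\big)\ge1-\eps .$$
\end{thm}

Section~\ref{sec:moves} introduces three ways of modifying a graph, and
Section~\ref{sec:cheap} uses them to describe the sets of small cost. We prove
Lemma~\ref{lem:upper} in Section~\ref{sec:upper}, Theorem~\ref{thm:nogap} in
Section~\ref{sec:nogap}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Proof sketch}
We ignore slowly growing factors in this section. By \eqref{eq:cost}, a set of
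$j$ vertices can have small cost only if it is evenly split between the two
sides and most of its margins are $O(\sqrt j)$. The Palmer--Pond argument shows
that one of the two sides has only $O(j)$ vertices with such margins. A random
good pair added at one of these vertices therefore raises the cost of any given
such set with constant probability. We call this a \emph{push}. It distorts
probabilities by a factor of only $1+O(j^{-1/2})$. The opposite operation, a
\emph{slide}, lowers the margin of a chosen vertex by one. Two scenarios have to
be excluded.

\subsection*{What if the other side has very many soft vertices?}
Stability alone does not forbid this, since vertices on the same side are
reluctant to move together. We slide a random vertex of $U_s$ until $Z$ has
grown by a constant factor, which takes $O(s)$ steps. The growth must come from
sets of small cost that contain an end of a modified pair. Because pushes
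distort so little, sets of size $j$ carry on average only a fraction $j^{-1/2}$
of $Z$. This is too little to produce the growth unless $N_s$ is at most about
$s^2$.

\subsection*{What if there are no soft vertices?}
Let $t$ be the first scale at which $N_t\ge t^{3/2}$, and suppose that $t$ is
large. Then there are too few soft vertices to form a set of small cost whose
size is large but well below $t^2$. We raise the cost of all larger sets by
making about $t$ pushes at each scale. After that, a typical vertex of $U_t$ can
slide to margin zero while $Z$ stays bounded. There are $t^{3/2}$ choices of
this vertex, whereas undoing the slide only requires guessing one of about $t$
margins. The scenario thus has probability at most $t^{-1/2+o(1)}$, which is
summable over dyadic $t$.

\section{Bounding the price of local moves}\label{sec:moves}
Fix $\sigma$. A random modification of the graph, with transition probabilities
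$Q$, has \emph{price} at most $\rho$ if
$$\sum_G\Pb(G)\,Q(G,G')\le\rho\,\Pb(G')\qquad\text{for all }G' .$$
Prices multiply under composition, and discarding transitions cannot increase
them.

\paragraph{Slides.}
A \emph{slide at $v$} chooses $w$ with probability
$\alpha_{vw}/\alpha(\partial\{v\})$ and turns $vw$ bad.

\begin{lem}\label{lem:slide}
Let $\sigma$ be balanced, and consider only slides after which
$d_v\ge-6\sqrt n$. Each $w$ is chosen with probability at most $C/n$, and the
price is at most $1+C/\sqrt n$.
\end{lem}
\begin{proof}
Let $a=\alpha(\partial\{v\})$ and $b=\beta(\partial\{v\})$ in the resulting
graph $G'$. By \eqref{eq:ab}, $b-a\le C\sqrt n$ and $a\ge cn$. Before the slide,
$\alpha(\partial\{v\})$ was at least $a$. This gives the first claim, and
\eqref{eq:balance} bounds the price by $b/a$.
\end{proof}

\paragraph{Pushes.}
For $s\ge1$ define
$$
W_{\pm1}=\sum_{u:\,\sigma_u=\pm1}e^{-d_u^+/s},\qquad
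\pi_u=\frac{e^{-d_u^+/s}}{2\,(W_{\sigma_u}+s^2)} .
$$
Note that $\sum_u\pi_u\le1$. An \emph{$s$-push} chooses the ordered pair $(u,w)$
with probability $\pi_u\beta_{uw}/n$ and turns $uw$ good. With the remaining
probability it does nothing. A given vertex is an end of the chosen pair with
probability at most $s^{-2}+n^{-1}$. The push \emph{hits} $S$ if
$uw\in\partial S$. Let $h_s(S)$ be the probability of this, and let
$$X_s=\frac1Z\sum_{S\subseteq V}e^{-\cst(S)}\,h_s(S).$$

\begin{lem}\label{lem:push}
Let $\delta=1/s+1/\sqrt n$. For balanced $\sigma$, the price of an $s$-push is
at most $1+C\delta$. Furthermore,
$\E_\nu[X_s\one_{\sigma\text{ balanced}}]\le C\delta$.
\end{lem}
\begin{proof}
If $G'$ arises from $G$ by turning one pair good, then
$\pi_u(G)\le e^{1/s}\pi_u(G')$. By \eqref{eq:balance} and \eqref{eq:ab}, with
all quantities on the right evaluated in $G'$,
$$
\sum_G\frac{\Pb(G)Q(G,G')}{\Pb(G')}
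\le1+\frac1n\sum_u\pi_u\Big(e^{1/s}\alpha(\partial\{u\})-\beta(\partial\{u\})\Big)
\le1+\frac2s+\frac1n\sum_u\pi_u\big(d_u^++C\sqrt n\big).
$$
Since $\pi_ud_u^+\le1/s$, the first claim follows. For the second, the
inequality $1/x\ge2-x$ gives
$$\sum_{G'}Q(G,G')\,\frac{Z(G,\sigma)}{Z(G',\sigma)}\ge1+(1-e^{-1})X_s(G,\sigma).$$
Multiply by $\nu(G,\sigma)$ and sum over $G$ and balanced $\sigma$. By the first
claim, the left side sums to at most $(1+C\delta)\,\nu(\sigma\text{ balanced})$.
\end{proof}

\paragraph{Triangle moves.}
A \emph{triangle move on $S$} takes $u,v\in S$ and $w\notin S$ such that $uv$ is
good and $uw,vw$ are bad, and reverses all three pairs. Any set that separates
$u$ from $v$ also separates $w$ from one of them. Hence \emph{no cost
decreases}. The margins of the vertices of $S$ do not change, and $\xi(S)$ drops
by one.

\begin{lem}\label{lem:triangle}
Fix $\sigma$ and a set $S$ of size $r\le n/2$. Let $f$ be a function of the
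graph, with values in $[0,1]$, that does not decrease under triangle moves on
$S$. Then for $z\ge Cr^{3/2}$,
$$\E\big[f\,\one_{\xi(S)\ge z}\big]\le e^{-cz^2/r^2}\,\E f+e^{-5n}.$$
\end{lem}
\begin{proof}
The total rates of the moves and of their reversals are
$$
F=\sum_{uv\subseteq S}\alpha_{uv}\sum_{w\notin S}\beta_{uw}\beta_{vw},\qquad
B=\sum_{uv\subseteq S}\beta_{uv}\sum_{w\notin S}\alpha_{uw}\alpha_{vw}.
$$
Both are at most $nr^2$. Put $a(y)=\E[fF\one_{\xi(S)=y}]$. By
\eqref{eq:balance} and the assumption on $f$,
$$a(y+1)\le\E[fB\one_{\xi(S)=y}].$$

Suppose that $G$ is quasirandom. By \eqref{eq:blocks} and the inequality
$\|YY'\|_F\le\|Y\|\,\|Y'\|_F$, the $r\times r$ matrix with entries
$\sum_{w\notin S}\beta_{uw}\beta_{vw}-\gamma^2(n-r)$ has Frobenius norm at most
$C\sqrt n\cdot\sqrt{rn}$. The same holds for $\alpha$. The Cauchy--Schwarz
inequality now yields
$$F-B\ge\gamma^2(n-r)\,\xi(S)-Cnr^{3/2}.$$
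If $\xi(S)=y\ge C_1r^{3/2}$ with $C_1$ large, then $F-B\ge cny\ge n$, and so
$B\le(1-cy/r^2)F$. Together with Lemma~\ref{lem:norm}, this shows that for such
$y$,
$$a(y+1)\le e^{-cy/r^2}a(y)+n^3e^{-8n}.$$
Let $z\ge2C_1r^{3/2}$ and let $y\ge z$ be a possible value of $\xi(S)$.
Iterating over the $\lfloor y/2\rfloor$ preceding values gives
$a(y)\le nr^2e^{-cz^2/r^2}\E f+n^5e^{-8n}$. We also have
$\E[f\one_{\xi(S)=y}]\le a(y)/n+e^{-8n}$. Now sum over the at most $r^2$ values
of $y$. The factor $r^4$ is absorbed into the exponential because
$z^2/r^2\ge C^2r$.
\end{proof}

\section{Bounding the cheap sets}\label{sec:cheap}
Let $j$ be dyadic. A set $S$ has \emph{scale} $j$ if $j\le|S|<2j$ and
$|S|\le n/2$. Such a set is \emph{cheap} if $\cst(S)\le j^{3/2}$, and
\emph{expensive} otherwise. A state is \emph{$(j,\Lambda)$-tame} if
$$
\log Z\le\Lambda j\quad\text{and}\quad
N_{y\sqrt j}\le e^\Lambda y^3j\ \text{ for all real } y\ge1 .
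$$
A change of the graph that decreases no cost preserves tameness and does not
decrease $1/Z$.

\begin{lem}[Cheap sets are easy to hit]\label{lem:cheap}
There is a constant $\Lambda_0$ with the following property. Let $j\le n/2$ be
dyadic, let $\Lambda$ be an integer with $\Lambda_0\le\Lambda\le\log^3j$, and
put $s=\Lambda^2\sqrt j$. Outside an event of $\nu$-probability at most
$e^{-j}$, every typical $(j,\Lambda)$-tame state $(G,\sigma)$ satisfies the
following.
\begin{enumerate}
\item[(a)] The expensive sets of scale $j$ have total weight at most
 $\exp(-j^{3/2}/2)$.
\item[(b)] Every cheap set of scale $j$ contains at least $j/2$ vertices of
 $U_s$.
\item[(c)] Let $S$ be a cheap set of scale $j$, and let $G'$ differ from $G$ in
 at most $j/100$ pairs. Then $h_s(S)\ge\Lambda^{-12}$ in the state
 $(G',\sigma)$.
\end{enumerate}
\end{lem}

The rest of this section proves the lemma. Taking $\Lambda_0$ large makes both
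$\Lambda$ and $j$ large.

\paragraph{Consequences of tameness.}
By \eqref{eq:member}, a set of scale $j$ and cost $z>j^{3/2}$ lies in $U_{2z}$.
There are at most $(e^\Lambda z^3)^{2j}\le e^{z/4}$ such sets. Summing over $z$
proves (a). Next, for $y\ge1$,
\begin{equation}\label{eq:soft}
\sum_u e^{-d_u^+/(y\sqrt j)}\le\sum_{i\ge1}e^{1-i}N_{iy\sqrt j}
\le Ce^\Lambda y^3j .
\end{equation}
Finally, let $g=\lceil\sqrt{\Lambda j}\,\rceil$. A set $T'$ of at most $g$
vertices has $d(T')=\cst(T')+2K(T')\ge-2g^2$. Splitting the vertices of negative
margin into such sets gives
\begin{equation}\label{eq:neg}
d^-(T)\le8\sqrt{\Lambda j}\,|T|\qquad\text{whenever } |T|\ge j .
\end{equation}
Here and below, $d^\pm(T)=\sum_{v\in T}d_v^\pm$.

\paragraph{Tightly bound sets are rare.}
We claim that, outside an event of probability $e^{-j}/2$, every set $S$ of
scale $j$ in a tame state satisfies
\begin{equation}\label{eq:bound}
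\xi(S)\le\max\{\Lambda j^{3/2},\ d^+(S)/4\}.
\end{equation}
If $S$ violates this, then for some $y\in\{\Lambda,2\Lambda,4\Lambda,\dots\}$
with $y\le n^2$ we have $\xi(S)\ge yj^{3/2}$ and $d^+(S)\le8yj^{3/2}$. For fixed
$\sigma,S,y$, apply Lemma~\ref{lem:triangle} with $z=yj^{3/2}$ and
$$f=Z^{-1}\,\one\big[\text{the state is tame and } d^+(S)\le8yj^{3/2}\big].$$
By \eqref{eq:soft}, the number of sets of scale $j$ with $d^+(S)\le8yj^{3/2}$ in
a tame state is at most
$$
e^{8j}\sum_{r=j}^{2j-1}\frac{(Ce^\Lambda y^3j)^r}{r!}\le(Ce^\Lambda y^3)^{2j}.
$$
Summing over $\sigma$, $S$, and $y$ bounds the probability of a violation by
$$
\sum_y e^{-cy^2j}(Ce^\Lambda y^3)^{2j}+n^24^ne^{-5n}\le e^{-j}/2 .
$$

Now let $S$ be cheap and satisfy \eqref{eq:bound}. Substituting \eqref{eq:neg}
and \eqref{eq:bound} into \eqref{eq:cost} gives
$$d^+(S)/2+p\,\sigma(S)^2\le3\Lambda j^{3/2}.$$
Hence $|\sigma(S)|\le j/4$, and at most $6j/\Lambda\le j/8$ vertices of $S$ have
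margin above $s$. We conclude that
\begin{equation}\label{eq:both}
S\text{ contains at least } j/4\text{ vertices of }U_s
\text{ on each side of }\sigma .
\end{equation}
This proves (b).

\paragraph{One side has few soft vertices.}
Put
$$
\bar s=\Lambda^2s,\qquad a=\Lambda\bar s^2=\Lambda^9j,\qquad \kappa=\Lambda^2,
\qquad r=2\kappa a,\qquad \lambda=\frac1{\Lambda\sqrt a}.
$$
We claim that, outside an event of probability $e^{-j}/2$, a tame state has a
side with fewer than $r$ vertices of $U_{\bar s}$.

Fix $\sigma$ and a set $R$ with $r$ vertices on each side. Let $\cB$ be the
event that $\xi(T)\le2a\bar s$ for every $T\subseteq R$ with $a$ vertices on
each side. This event is decreasing in $(x_e)$. It holds if the state is tame
and $R\subseteq U_{\bar s}$, by \eqref{eq:cost} and $\cst(T)\ge-\Lambda j$. Let
$\Pb_\lambda$ have density proportional to $e^{-\lambda d(R)}$ with respect to
$\Pb$. It is a product measure under which $x_e$ has mean in
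$[p_e-\lambda/2,\,p_e]$. The function $f=Z^{-1}\one[\text{tame}]$ is increasing
in $(x_e)$. Since $\lambda\bar s\le1$, Harris's inequality for $\Pb_\lambda$
gives
\begin{equation}\label{eq:harris}
\E\big[f\,\one_{R\subseteq U_{\bar s}}\big]
\le e^{2r}\,\E\big[f\,\one_\cB\,e^{-\lambda d(R)}\big]
\le e^{2r}\,\Pb_\lambda(\cB)\,\E\big[f e^{-\lambda d(R)}\big].
\end{equation}

To bound $\Pb_\lambda(\cB)$ we build disjoint sets $T_1,\dots,T_\kappa$
greedily. Split each side of $R$ into $a$ batches of size $2\kappa$, and number
the batches $i=0,\dots,2a-1$. Process them in order. Within batch $i$, for
$l=1,\dots,\kappa$, add to $T_l$ an unused vertex $u$ of the batch that
maximizes $Y_u=\sum_{w\in T_l}\xi_{uw}$, and call the maximum $Y_{i,l}$. No pair
is examined twice. Given the past, $Y_{i,l}$ is thus the maximum of at least
$\kappa$ independent sums, each with $i$ independent terms.

Each such sum has mean in $[-\sqrt i/\Lambda,0]$, variance at least $ci$, and
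fourth central moment at most $Ci^2$. So there is a constant $c_1\le1/2$ with
$\Pb_\lambda(Y_u\ge c_1\sqrt i)\ge c_1$. Hoeffding's inequality gives
$\Pb_\lambda(Y_u\le-y\sqrt a)\le e^{-(y-1)^2}$ for $y\ge1$. Let $\delta=c_1/8$
and $\theta=\delta\kappa/\sqrt a$. The conditional expectation of
$e^{-\theta Y_{i,l}}$ given the past is at most
$$
e^{-\delta c_1\kappa\sqrt{i/a}}+e^{(2\delta-c_1)\kappa}
+\sum_{y\ge2}e^{\delta\kappa(y+1)-\kappa(y-1)^2}
\le3e^{-\delta c_1\kappa\sqrt{i/a}} .
$$
On $\cB$ we have $\sum_{i,l}Y_{i,l}=\sum_l\xi(T_l)\le2a\bar s\kappa$. Since
$\sum_{i<2a}\sqrt{i/a}\ge a$, Markov's inequality yields
$$
\Pb_\lambda(\cB)\le
e^{2\delta\kappa^2a/\sqrt\Lambda}\;3^{2a\kappa}\,e^{-\delta c_1\kappa^2a}
\le e^{-c\Lambda^2r}.
$$

By \eqref{eq:neg}, and by \eqref{eq:soft} with $y=\Lambda^{11/2}$, a tame state
satisfies
$$
\sum_{|R|=2r}e^{-\lambda d(R)}
\le\frac{e^{2r}}{(2r)!}\Big(\sum_ue^{-\lambda d_u^+}\Big)^{2r}\le e^{4\Lambda r}.
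$$
Summing \eqref{eq:harris} over $R$ and $\sigma$ therefore gives at most
$e^{(2+4\Lambda-c\Lambda^2)r}\le e^{-j}/2$, as claimed.

\paragraph{The hitting probability.}
Consider a side with fewer than $r=2\Lambda^{11}j$ vertices of $U_{\bar s}$, and
let $W$ be its sum in the definition of the $s$-push. The vertices outside
$U_{\bar s}$ contribute at most $\sum_{i>\Lambda^2}e^{1-i}N_{is}\le j$ to $W$.
Passing to $G'$ affects at most $j/50$ vertices, so $W+s^2\le3\Lambda^{11}j$ in
$G'$.

By \eqref{eq:blocks}, all but $C$ vertices $u\in S$ have
$\sum_{w\notin S}\beta_{uw}\ge\gamma n/4$ in $G$. By \eqref{eq:both}, at least
$j/8$ vertices of $S\cap U_s$ on our side have this property and are unaffected
by the passage to $G'$. Each of them contributes at least $c/(\Lambda^{11}j)$ to
$h_s(S)$. This proves (c) and completes the proof of Lemma~\ref{lem:cheap}. \qed

\section{Bounding $Z$ and $N_s$}\label{sec:upper}
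We prove Lemma~\ref{lem:upper} by descending through the scales. In this section
$\Lambda_j=\lfloor\log^3j\rfloor$ and $s_j=\Lambda_j^2\sqrt j$. Let $s_0$ be a
large dyadic number. Let $\cG$ be the set of typical states that avoid the
exceptional event of Lemma~\ref{lem:cheap} for every dyadic $j$ with
$\sqrt{s_0}\le j\le n/2$. For large $s_0$ and $n$ we have
$\nu(\cG)\ge1-\eps/3$.

For dyadic $s\ge n$, the event $\cH(s)$ fails only if $1/Z<e^{-n}$, which has
probability at most $2^ne^{-n}$. It therefore suffices to prove, for dyadic $s$
with $s_0\le s<n$, that
\begin{equation}\label{eq:step}
\nu\big((\cG\cap\cH(2s))\setminus\cH(s)\big)\le C/\log^4s ,
\end{equation}
since the right side is summable over dyadic $s$.

Let $j_1$ be the largest dyadic number not exceeding $s/\log^2s$. On $\cH(2s)$
we have $N_y\le8y^3$ for all real $y\ge2s$, and the state is
$(j,\Lambda_j)$-tame for every $j\ge j_1$. Let $Z_j$ be the total weight of the
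sets of scale $j$. Consider a state obtained from one in $\cG\cap\cH(2s)$ by
changing at most $j/100$ pairs, where $j\ge j_1$. Parts (a) and (c) of
Lemma~\ref{lem:cheap} give $Z_j/Z\le e^{-j}+\Lambda_j^{12}X_{s_j}$ in that
state. By Lemma~\ref{lem:push}, any set $\cA'$ of such states satisfies
\begin{equation}\label{eq:mass}
\E_\nu\big[\one_{\cA'}\,Z_j/Z\big]\le Cj^{-1/2}\log^{36}j .
\end{equation}
There are two ways in which $\cH(s)$ can fail on $\cG\cap\cH(2s)$.

\paragraph{The total weight is too large.}
Suppose that $Z>e^s$. Then either $\sum_{j\ge j_1}Z_j/Z\ge1/4$, or the sets with
$|S|<j_1$ have total weight at least $e^s/4$. By \eqref{eq:mass}, the first
alternative has probability at most $s^{-1/3}$.

Consider the second. By \eqref{eq:member}, a set with $|S|<j_1$ and cost $z>s$
lies in $U_{4z}$. There are at most $z^{4j_1}\le e^{z/2}$ such sets, so all sets
of this kind together weigh at most $1$. Let $Z_*$ be the total weight of the
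sets with $|S|<j_1$ and cost at most $s$. As
$\nu(G,\sigma)e^{-\cst(S)}=\nu(G,\sigma^S)$, we have
$$
\E_\nu\big[\one_{\cH(2s)}Z_*\big]=\sum_{G,\tau}\nu(G,\tau)\,
\#\big\{S: |S|<j_1,\ (G,\tau^S)\in\cH(2s),\ \cst_{G,\tau^S}(S)\le s\big\}.
$$
Let $S$ be counted on the right and put $\sigma=\tau^S$. With respect to
$\sigma$, the vertices of $S$ have margins in $[-2s,4s]$. The absolute value of
any margin changes by at most $2j_1\le s$ between $\sigma$ and $\tau$. So $S$
lies in the set $\{v:|d_v(G,\tau)|\le5s\}$. That set does not depend on $S$, and
it is contained in $U_{6s}(G,\sigma)$, which has at most $s^4$ elements. The
count is thus at most $s^{4j_1}\le e^{s/2}$. By Markov's inequality, the second
alternative has probability at most $5e^{-s/2}$.

\paragraph{There are too many soft vertices.}
Let $D=s^2\log^{80}s$ and $\cA=\cG\cap\cH(2s)\cap\{N_s>D\}$. We may assume that
$D<n$, and so $s\le\sqrt n$. Given $(G_0,\sigma)\in\cA$, choose $v\in U_s$
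uniformly and slide repeatedly at $v$, obtaining graphs $G_1,G_2,\dots$. Stop at
the first time $T$ with $Z(G_T)\ge eZ(G_0)$. The set $\{v\}$ shows that
$Z(G_i)\ge e^{i-s}$, while $Z(G_0)\le e^{2s}$. Hence $T\le4s$. The margin of $v$
stays at least $-6s$, so Lemma~\ref{lem:slide} applies.

Turning $vw$ bad multiplies by $e$ the weight of the sets that separate $v$ from
$w$. Since each $w$ is chosen with probability at most $C/n$, the expected
increase of $\log Z$ in a slide from $G_i$ is at most $C\,\Phi(G_i,v)$, where
$$
\Phi=\frac1Z\sum_{|S|\le n/2}e^{-\cst(S)}\Big(\one_{v\in S}+\frac{|S|}n\Big).
$$
The total increase is at least one. Taking expectations over the initial state,
$v$, and the slides, we obtain
$$
\nu(\cA)\le C\sum_{i<4s}\E_\nu\big[\one_\cA\one_{i<T}\,\Phi(G_i,v)\big].
$$

On $\cA\cap\{i<T\}$ we have $Z(G_i)\le eZ(G_0)$, $v\in U_s(G_i)$, and
$D\le N_s(G_i)\le2N_s(G_0)$. Moreover, $i\le4\sqrt n$ slides have price at most
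$C$. So the probability that this event occurs and $(G_i,\sigma,v)$ equals a
given triple $(G',\sigma,v)$ is at most
$$C\,\nu(G',\sigma)\,\frac{\one_{v\in U_s(G')}}{N_s(G')} .$$
Let $\cA'$ be the set of states $(G',\sigma)$ that can arise in this way. Summing
over $v$ and $i$ gives
$$
\nu(\cA)\le Cs\,\E_\nu\Big[\frac{\one_{\cA'}}Z
 \sum_{|S|\le n/2}e^{-\cst(S)}\min\{1,|S|/D\}\Big].
$$
The sets with $|S|<800s$ contribute at most $Cs/D$ to this expectation. For
scales $j\ge400s$ we may use \eqref{eq:mass}. Therefore
$$
\nu(\cA)\le Cs\Big(\frac sD+\sum_{j\text{ dyadic}}
 \frac{\log^{36}j}{\sqrt j}\min\Big\{1,\frac jD\Big\}\Big)
\le\frac{Cs\log^{36}s}{\sqrt D}=\frac C{\log^4s}.
$$
This proves \eqref{eq:step}, and with it Lemma~\ref{lem:upper}. \qed

\section{Closing the gap}\label{sec:nogap}
We now prove Theorem~\ref{thm:nogap}. Thanks to Lemma~\ref{lem:upper}, we can
apply Lemma~\ref{lem:cheap} a second time with a much smaller parameter. In this
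section
$$\Lambda_j=\lfloor(\log\log j)^2\rfloor,\qquad s_j=\Lambda_j^2\sqrt j .$$
Choose $s_0$ with $\nu(\cH(s_0))\ge1-\eps/4$, a dyadic $t_0\ge k$, and then a
sufficiently large dyadic $j_0$. Every state in $\cH(s_0)$ is
$(j,\Lambda_j)$-tame for all $j\ge j_0$. Let $\cG$ now be the set of typical
states in $\cH(s_0)$ that satisfy (a)--(c) of Lemma~\ref{lem:cheap} for all
dyadic $j\in[j_0,n/2]$. Then $\nu(\cG)\ge1-\eps/2$.

For a state in $\cG$, let $t_*$ be the least dyadic $t\ge t_0$ with
$N_t\ge t^{3/2}$. Typicality shows that $t_*$ exists and is at most
$2C_0\sqrt n$. Let $\cA_t=\cG\cap\{t_*=t\}$. We will show that
\begin{equation}\label{eq:goal}
\nu(\cA_t)\le t^{-1/4}
\end{equation}
for all $t$ above a threshold that does not depend on $n$. Summing over dyadic
$t$ then gives a constant $L\ge s_0$ with
$\nu(\cG\cap\{t_*\le L\})\ge1-\eps$. On that event $\log Z\le L$ and
$N_L\ge t_0^{3/2}\ge k$, as required.

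Fix a large dyadic $t\le2C_0\sqrt n$ and a state $(G_0,\sigma)\in\cA_t$. The
words cheap and expensive refer to this state. Below, $o(1)$ refers to
$t\to\infty$ uniformly in $n$, and $\cst_i$ denotes the cost in $(G_i,\sigma)$.

\paragraph{Cheap sets are bounded or large.}
Call a dyadic $j\in[j_0,n/2]$ \emph{active} if $2s_j>t$. Suppose that some set
of scale $j\ge j_0$ is cheap, and let $y$ be the dyadic number in $[s_j,2s_j)$.
Since $j_0$ is large, $y\ge t_0$, and (b) gives $N_y\ge j/2\ge y^{3/2}$. Thus
$t\le y$, and $j$ is active. The least active scale $j_*$, if there is one,
satisfies $t\le j_*\le t^2$.

\paragraph{Pushing.}
Choose $v\in U_t(G_0)$ uniformly. Go through the active scales in increasing
order, and at scale $j$ perform $m_j=\Lambda_j^{13}t$ successive $s_j$-pushes.
Call the resulting graph $G_1$. For active $j$ we have
$m_j\le2\Lambda_j^{15}\sqrt j$. The terms $m_j/\sqrt j$ decay geometrically, so
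\begin{equation}\label{eq:budget}
\sum_{j\text{ active}}\frac{m_j}{\sqrt j}\le C(\log\log t)^{30}.
\end{equation}
By Lemma~\ref{lem:push}, the price of the whole sequence is $t^{o(1)}$. The
probability that some push touches $v$ is at most $\sum_j2m_j/j$, which is
$o(1)$ by \eqref{eq:budget} and $j_*\ge t$.

By the end of scale $j$ we have made at most $m_j\log_2j\le j/100$ pushes. So
(c) applies throughout that scale: given the past, each push hits a given cheap
set of scale $j$ with probability at least $\Lambda_j^{-12}$. The weight of this
set is therefore multiplied, in expectation, by at most
$\exp(-m_j\Lambda_j^{-12}/2)\le e^{-4t}$. No push increases a weight, and the
initial total weight is at most $e^{s_0}$. Using Markov's inequality for the
cheap sets and (a) for the expensive ones, we find that with probability at
least $1/2$ no push touches $v$ and
\begin{equation}\label{eq:large}
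\sum_{t\le|S|\le n/2}e^{-\cst_1(S)}\le e^{-2t}.
\end{equation}
We call this outcome a \emph{success}.

\paragraph{Sliding.}
After a success, slide $d_v^+\le t$ times at $v$, and call the resulting graph
$G_2$. In $G_2$ the margin of $v$ is at most zero. We claim that
$Z(G_2,\sigma)\le B$ for a constant $B$ that depends only on $s_0$ and $j_0$.

Since $\cst_2\ge\cst_1-t$, the sets in \eqref{eq:large} have total weight at
most $1$ in $G_2$. For smaller sets we use the inequality
$$\cst_2(S)\ge\cst_0(S\setminus\{v\})-2|S|-s_0 .$$
If $v\notin S$, it holds because at most $|S|$ of the pairs turned bad lie in
$\partial S$. If $v\in S$, it follows from $\cst_2(S)\ge\cst_0(S)-d_v^+$,
from \eqref{eq:remove}, and from $d_v-d_v^+\ge-s_0$, where $d_v$ is the margin
in $G_0$. No scale in $[j_0,t)$ is active, so all sets of these scales are
expensive. By (a),
$$
\sum_{\substack{|S|<t\\|S|\le n/2}}e^{-\cst_2(S)}
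\le2e^{s_0+2}\Big(e^{2j_0+s_0}+\sum_{j\ge j_0}e^{4j-j^{3/2}/2}\Big).
$$
This proves the claim.

\paragraph{Counting.}
Fix a final state $(G_2,\sigma)$ with $Z\le B$. A vertex of margin at most zero
contributes at least $1$ to $Z$, so there are at most $B$ possibilities for $v$.
There are at most $t+1$ possibilities for the number of slides. Each $v$ was
chosen with probability at most $t^{-3/2}$. For fixed $v$ and a fixed number of
slides, the pushes and slides together have price $t^{o(1)}$, by
\eqref{eq:budget} and Lemma~\ref{lem:slide}. Finally,
$\nu(G_0,\sigma)\le\Pb(G_0)$ and $\Pb(G_2)\le B\,\nu(G_2,\sigma)$. Summing the
probabilities of all successful runs gives
$$
\frac12\,\nu(\cA_t)\le B^2\,(t+1)\,t^{-3/2+o(1)}\sum_{G_2,\sigma}\nu(G_2,\sigma)
\le t^{-1/2+o(1)} .
$$
This proves \eqref{eq:goal} and Theorem~\ref{thm:nogap}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
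Every maximum cut has the form $\sigma^S$ with $\cst(S)\le0$, so $M_n\le Z$. The
size of $\sigma$ is within $\log Z$ of the maximum. Hence, on the event of
Theorem~\ref{thm:nogap}, we have $M_n\le e^L$, and at least $k$ cuts are within
$2L$ of the maximum. This proves the two claims about boundedness.

Now fix $m$. By Theorem~\ref{thm:nogap} and Lemma~\ref{lem:typical}, there is an
$L$ such that the event
$$\cA=\{\sigma\text{ is balanced},\ \log Z\le L,\ N_L\ge2m\}$$
has $\nu(\cA)\ge1/2$. From here on, constants may depend on $m$ and $L$. For
$(G,\sigma)\in\cA$, choose by a fixed rule a set $R\subseteq U_L$ of $m-1$
vertices on the same side. Their margins lie in $[-L,L]$. Put
$L_1=m^2+m(L+m)$, and modify $G$ as follows.
\begin{enumerate}
\item Make $R$ a clique.
\item Bring the margin of each $v\in R$ to zero by turning pairs $vw$ with
 $w\notin R$ good or bad, as needed. The first two steps change at most $L_1$
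 pairs.
\item For each $S\not\subseteq R$ with $|S|\le n/2$ and $\cst_G(S)\le L_1$, turn
 good $L+L_1+1$ bad pairs of $\partial S$ that do not touch $R$.
\end{enumerate}
In steps 2 and 3, the vertices and sets are treated in a fixed order, and each
pair is chosen uniformly among those eligible at that moment. At most
$e^{L+L_1}$ sets occur in step 3, so at most a constant number $L_2$ of pairs
change in total.

We check that there are many eligible pairs. In step 2 there are at least $cn$,
by \eqref{eq:ab}. In step 3, the set $S'=S\setminus R$ is nonempty, so
$|S|\le m|S'|$. By \eqref{eq:remove}, $\cst_G(S')\le C|S'|$. Then \eqref{eq:ab}
gives $\alpha(\partial S')-\beta(\partial S')\le C|S'|\sqrt n$, and hence
$\beta(\partial S')\ge c|S'|n$. We discard the at most $m|S'|+L_2$ pairs that
touch $R$ or have already changed. At least $c|S|n$ eligible pairs remain.

Let $G'$ be the final graph. In $(G',\sigma)$, every $S\not\subseteq R$ with
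$|S|\le n/2$ has cost at least $1$. A set $S\subseteq R$ has cost
$d(S)-2K(S)=|S|(|S|-1)$. So the maximum cuts of $G'$ are $\sigma$ and the $m-1$
cuts $\sigma^{\{v\}}$ with $v\in R$. There are exactly $m$ of them.

It remains to bound the total probability of the runs that end at a given
$(G',\sigma)$. If there is such a run, then $Z(G',\sigma)\le e^{L+L_2}$. The
singletons in $R$ and the sets used in step 3 all have cost at most $L_1+L_2$ in
$G'$, so they belong to a family of bounded size determined by $(G',\sigma)$. A
run, including its initial graph, is determined by $R$, the original graph on
$R$, and the list $(S_1,e_1),(S_2,e_2),\dots$ of the changes in steps 2 and 3.
Here $S_i$ is the singleton or set being treated and $e_i\in\partial S_i$. There
are boundedly many choices for everything except the pairs $e_i$. For these
there are at most $\prod_i|S_i|n$ choices, and each resulting run has
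probability at most $\prod_i(c|S_i|n)^{-1}$ given its initial state. The
probabilities of these runs thus add up to at most $C$.

Since $G$ and $G'$ differ in at most $L_2$ pairs,
$\nu(G,\sigma)\le\Pb(G)\le C\,\Pb(G')$. Given $G'$, there are at most $2m$
choices of $\sigma$. We conclude that
$$\frac12\le\nu(\cA)\le C\,\Pb(M_n=m),$$
which completes the proof. \qed

\section{Conclusions}
For constant $p$, the number of maximum cuts of $G(n,p)$ is bounded in
probability and takes each positive integer value with probability bounded away
from zero. In particular, uniqueness of the maximum cut obeys no zero--one law.
The proof does not need the asymptotic size of the maximum cut. It rests on two
modifications that decrease no cost, namely turning a pair good and the triangle
move.

Several questions remain. We do not prove that $M_n$ converges in distribution,
and our constants are far from optimal. The question in~\cite{HSZ} also covers
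densities $1/n\ll p\ll1$, which we do not treat. There we expect ties with
probability tending to one. Our argument does not apply as it stands, because
sparse graphs have too few triangles for Lemma~\ref{lem:triangle}. We also leave
open the corresponding questions for bisections and for cuts with more than two
parts.

\end{document}
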